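# How fast the K-energy and the F-functional approach their common infimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Li proved that the K-energy and the F-functional of a Fano manifold have the same infimum. We determine how this infimum is approached when it is finite but not attained. We assume nothing about the singularities of the Kähler–Einstein degeneration. On potentials with $J\le R$, the infimum of either functional exceeds the common infimum by an amount between $e^{-CR}$ and $e^{-cR}$. Along the Kähler–Ricci flow both functionals converge at rate $(\log t)^2/t$, and their difference is $O((\log t)^2/t^2)$. These powers of $t$ are optimal, and the potentials grow exactly like $\log t$.

## 1. Introduction

Let $X$ be a Fano manifold of dimension $n\ge2$, let $\omega\in2\pi c_1(X)$ be a Kähler form, and let $\mathcal H$ be the space of Kähler potentials. Write $dd^c=i\partial\bar\partial$, $\omega_\varphi=\omega+dd^c\varphi$, $V=\int\omega^n$ and $\mathrm{MA}(\varphi)=\omega_\varphi^n/V$. The Ricci potential $h_\varphi$ is defined by $\mathrm{Ric}\,\omega_\varphi-\omega_\varphi=dd^ch_\varphi$ and $\int e^{h_\varphi}\mathrm{MA}(\varphi)=1$. Put
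$$\nu=e^{h_0}\mathrm{MA}(0),\qquad \mu_\varphi=e^{h_\varphi}\mathrm{MA}(\varphi)=\frac{e^{-\varphi}\nu}{\int e^{-\varphi}d\nu}.$$
Let $E$ be the primitive of $\mathrm{MA}$ with $E(0)=0$. Aubin's functionals are $J=\int\varphi\,\mathrm{MA}(0)-E$ and $I=\int\varphi\,(\mathrm{MA}(0)-\mathrm{MA}(\varphi))$. The F-functional and the K-energy are
$$F(\varphi)=-E(\varphi)-\log\int e^{-\varphi}d\nu,\qquad M(\varphi)=\int\log\frac{\mathrm{MA}(\varphi)}{\nu}\,\mathrm{MA}(\varphi)-(I-J)(\varphi).$$
Our $M$ is the K-energy of [L] minus the constant $V^{-1}\int h_0\,\omega^n$. We have $M-F=-\int h_\varphi\,\mathrm{MA}(\varphi)\ge0$.

### Known results

The main theorem of H. Li [L] is
$$\inf_{\mathcal H}M=\inf_{\mathcal H}F=:m\in[-\infty,\infty).$$
His proof shows that, if $M$ is bounded below, then $M-F\to0$ along a sequence of times of the Kähler–Ricci flow. The best later results known to me are the following.

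* Rubinstein [R1] independently proved the equivalence of the two lower bounds. Berman [B1] and Berman–Boucksom–Eyssidieux–Guedj–Zeriahi [BBEGZ] extended the equality to twisted and singular settings.
* C. Li [CL] proved that $m>-\infty$ if and only if $X$ is K-semistable.
* For $m>-\infty$, Phong–Song–Sturm–Weinkove [PSSW] proved that the scalar curvature $S$ along the flow satisfies $\|S-n\|_\infty\to0$, and that $\int_0^\infty\|S-n\|_\infty^p\,dt<\infty$ for $p>2$.
* For $m>-\infty$, the flow converges to a possibly singular Kähler–Einstein variety [CW, CSW].
* When this limit is **smooth**, Sun–Wang [SW] obtained a polynomial rate, and the recent preprint [A] describes the complete asymptotics of the flow.

Call $X$ *strictly K-semistable* if $m>-\infty$ and $X$ has no Kähler–Einstein metric. This is exactly the case in which $m$ is finite and not attained. The limit can then be singular. An example is the general Fano threefold of family 2.26: it is K-semistable, and the family has no smooth K-polystable member [ACC]. For singular limits I know of no earlier rate for $M\to m$ or $F\to m$.

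### New results

The positive constants $c,C$ depend only on $(X,\omega)$ and may change from line to line.

**Theorem A.** *Let $X$ be any strictly K-semistable Fano manifold. For all large $R$,*
$$m+e^{-CR}\ \le\ \inf_{J\le R}F\ \le\ \inf_{J\le R}M\ \le\ m+e^{-cR}.$$
*In particular $M\ge F\ge m+e^{-C(1+J)}$ on $\mathcal H$, and this remainder is optimal up to the value of $C$.*

Letting $R\to\infty$ gives Li's equality.

**Theorem B.** *Let $X$ be strictly K-semistable. Let $\omega_t=\omega_{\varphi_t}$ solve $\partial_t\omega_t=\omega_t-\mathrm{Ric}\,\omega_t$ with arbitrary initial metric $\omega$, and write $h_t=h_{\varphi_t}$. For all large $t$:*

1. $M(\varphi_t)-m\le C\dfrac{(\log t)^2}{t}$ *and* $M(\varphi_t)-F(\varphi_t)\le C\dfrac{(\log t)^2}{t^2}$;
2. $\|h_t\|_\infty+\|\nabla h_t\|_\infty+\|S_t-n\|_\infty\le C\dfrac{\log t}{t}$;
3. $c\log t\le J(\varphi_t)\le\operatorname{osc}\varphi_t\le C\log t$.

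*The powers of $t$ are optimal. We have $\limsup t\,(M-m)>0$ and $\limsup t^2(M-F)>0$, and $\int_0^\infty\|S_t-n\|_\infty^p\,dt<\infty$ if and only if $p>1$.*

**Theorem C.** *Let $X$ be strictly K-semistable, and let $\chi_\varepsilon$ solve Aubin's equation $\mathrm{Ric}\,\omega_{\chi_\varepsilon}=(1-\varepsilon)\omega_{\chi_\varepsilon}+\varepsilon\omega$. For small $\varepsilon>0$,*
$$c\log\tfrac1\varepsilon\le J(\chi_\varepsilon)\le\operatorname{osc}\chi_\varepsilon\le C\log\tfrac1\varepsilon,\qquad M(\chi_\varepsilon)-m\le C\varepsilon\log\tfrac1\varepsilon .$$

**Corollary D.** *On any Fano manifold, $\operatorname{osc}\varphi_t$ is bounded, comparable to $\log t$, or comparable to $t$, according as $X$ is Kähler–Einstein, strictly K-semistable, or K-unstable.*

Only the middle case of Corollary D is new. For smooth limits, [A] describes the flow more finely than Theorem B does; the point of Theorem B is that smoothness is not assumed. I do not know whether the logarithmic factors in parts 1 and 2 can be removed in general.

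Section 3 proves a quantitative extension lemma for plurisubharmonic (psh) functions on singular varieties. Section 4 uses it, in place of deformation theory, to construct exponentially accurate almost-minimizers. Section 5 compares the flow with an arbitrary almost-minimizer, and Section 6 shows that the flow escapes at least logarithmically. Section 7 combines these facts.

## 2. Results used

We write $a\asymp b$ for $cb\le a\le Cb$. We use Łojasiewicz's inequality in this form: if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set, and $f$ vanishes wherever $g$ does, then $|f|\le C|g|^\beta$ for some $\beta>0$. Distances in $\mathbb P^N$ are chordal.

**(P1) Energies.** We have $J/n\le I-J\le nJ$, $J\le\operatorname{osc}\varphi$, and $\sup\varphi\le\int\varphi\,\mathrm{MA}(0)+C$. The symmetric quantity $I(\varphi,\psi)=\int(\varphi-\psi)(\mathrm{MA}(\psi)-\mathrm{MA}(\varphi))$ satisfies the triangle inequality up to a dimensional factor [BBEGZ, Theorem 1.8].

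**(P2) Geodesics.** Let $d$ be Mabuchi's $L^2$ distance. Any $\varphi,\psi\in\mathcal H$ are joined by Chen's weak geodesic, parametrized by $[0,1]$. Let $v$ be its velocity at $\varphi$.

* $E$ is affine along the geodesic, with slope $\int v\,\mathrm{MA}(\varphi)$, and $F$ is convex along it [Bn].
* $v\ge-\sup(\varphi-\psi)$, by the comparison principle.
* The derivative of $\frac12d(\cdot,\psi)^2$ at $\varphi$ in a smooth direction $\xi$ is $-\int v\,\xi\,\mathrm{MA}(\varphi)$ ([C, Theorem 6] and its proof).

Also $d(0,\psi)\le\|\psi\|_\infty$, and $\int|\psi|\,\mathrm{MA}(0)\le C\,d(0,\psi)$ by [D, Theorem 3].

**(P3) The flow.** Let $\Delta=\operatorname{tr}_{\omega_t}dd^c$, so that $S-n=\Delta h$. By Perelman [ST], $|h|+|\nabla h|+|\Delta h|\le C$. The Sobolev constants of $\omega_t$ are uniformly bounded [QZ, Y]. There are $\delta_0,K>0$ such that $\|h_t\|_\infty\le\delta\le\delta_0$ implies $\|\nabla h_{t+2}\|_\infty+\|S_{t+2}-n\|_\infty\le K\delta$ [PSSW, Lemma 1].

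**(P4) The weighted Laplacian** [Fu]. On complex functions in $L^2(\mu_\varphi)$, the operator $Lf=\bar\partial^*\bar\partial f=-\Delta f-(\nabla^{1,0}f)h$ satisfies
$$\|Lf\|^2-\langle Lf,f\rangle=\|\bar\partial\nabla^{1,0}f\|^2 .$$
So its nonzero eigenvalues are at least $1$, and $\nabla^{1,0}$ maps $\ker(L-1)$ onto the holomorphic vector fields. If $m>-\infty$, the Futaki invariant $\int Z(h)\,\mathrm{MA}(\varphi)$ vanishes for every holomorphic vector field $Z$.

**(P5) Aubin's path** [BM, B1]. If $m>-\infty$, then $\chi_\varepsilon$ exists for $0<\varepsilon\le\frac12$. It minimizes $M+\varepsilon(I-J)$ on $\mathcal H$, and $\operatorname{osc}\chi_\varepsilon\le I(\chi_\varepsilon)+C$.

**(P6) The degeneration** [CDS, T, DaS]. If $X$ is strictly K-semistable, it has a special test configuration $\mathcal X\to\mathbb C$ whose central fibre $X_0$ is a normal klt Fano variety with a Kähler–Einstein metric. One can take $X_0$ to be a polarized Gromov–Hausdorff limit of $\omega_{\chi_{\varepsilon_j}}$ with $\varepsilon_j\to0$.

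**(P7) Hölder continuity** (Guo–Kołodziej–Song–Sturm [GKSS, Theorem 2]). Embed $X_0\subset\mathbb P^N$ by $|-rK_{X_0}|$. Its Kähler–Einstein potential, relative to $1/r$ times the Fubini–Study form, is Hölder continuous for the distance of $\mathbb P^N$.

Since [GKSS] is a preprint, the appendix derives (P7) from published results.

## 3. An extension lemma

Let $\Theta=dd^c\log|z|^2$ be the Fubini–Study form on $\mathbb P^N$.

**Lemma 3.1.** *Let $Y\subsetneq\mathbb P^N$ be an irreducible variety. Let $f$ be a Hölder function on $\mathbb P^N$ whose restriction to $Y_{\rm reg}$ is $\Theta$-psh. There is $\kappa>0$ such that, for all small $\eta>0$, the $\eta$-neighbourhood of $Y$ carries a smooth function $w$ with*
$$\Theta+dd^cw>0,\qquad |w-f|\le\eta^\kappa .$$

*Proof.* Let $\alpha\le1$ be the Hölder exponent and $k=\dim Y$. Choose unitary coordinates $z=(z',z'')\in\mathbb C^{k+1}\times\mathbb C^{N-k}$ such that $\{z'=0\}$ misses $Y$. The projection $z\mapsto z'$ is finite on the affine cone $\hat Y$, of some degree $q$.

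Let $y_1,\dots,y_q\in\hat Y$ be the points over $z'$, with multiplicity. As an unordered tuple they depend continuously on $z'$ and are homogeneous of degree one. Outside a hypersurface they are locally holomorphic maps into $\hat Y_{\rm reg}$. Set
$$\Phi(z)=f([z])+\log|z|^2,\qquad t_i(z)=\frac{|z-y_i|}{|z|},\qquad T_\delta=\{z\ne0:\min_it_i<\delta\}.$$
The function $\Phi$ is psh on $\hat Y_{\rm reg}\setminus\{0\}$, and the $t_i$ are bounded. For small $\delta$,
$$|\Phi(y_i)-\Phi(z)|\le C_0\delta^\alpha\quad\text{whenever }t_i<4\delta.\tag{3.1}$$
Put $a=3C_0\delta^\alpha$ and take $\delta$ so small that $(q-1)a<1$. On $T_\delta$ define
$$W_i=\bigl(1-(q-1)a\bigr)\Phi(y_i)+a\sum_{j\ne i}\log\bigl(|z-y_j|^2+\delta^2|z|^2\bigr),\qquad W=\max_{i:\ t_i<4\delta}W_i .$$

Suppose $t_l<\delta$ and $3\delta\le t_i<4\delta$. By (3.1),
$$W_l-W_i\ \ge\ a\log\frac{t_i^2+\delta^2}{t_l^2+\delta^2}-2C_0\delta^\alpha\ \ge\ a\log5-2C_0\delta^\alpha>0 .$$
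So only indices with $t_i<3\delta$ attain the maximum.

Fix $z_0\in T_\delta$ and label the $y_i$ so that each is continuous at $z_0$. By the last observation, near $z_0$ the function $W$ is the maximum over the fixed index set $\{i:t_i(z_0)<7\delta/2\}$. Hence $W$ is continuous. Outside the hypersurface each $W_i$ is locally psh, so $W$ is psh there. By continuity it is psh on all of $T_\delta$.

We have $W(\zeta z)=W(z)+\log|\zeta|^2$. Thus $w=W-\log|z|^2$ descends to a continuous $\Theta$-psh function on the image of $T_\delta$ in $\mathbb P^N$. By (3.1) and $|\log(t_j^2+\delta^2)|\le C\log(1/\delta)$,
$$|w-f|\le C\delta^\alpha\log(1/\delta).$$

By Łojasiewicz's inequality, $\min_it_i\le C\operatorname{dist}([z],Y)^\beta$. So for $\delta=\eta^{\beta/2}$ the image of $T_\delta$ contains the $2\eta$-neighbourhood of $Y$. Average $w\circ g$ over $g\in U(N+1)$ against a smooth kernel supported very near the identity, and multiply by $1-\eta$. The result has the required properties for any $\kappa<\min(1,\alpha\beta/2)$. ∎

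## 4. Exponentially accurate almost-minimizers

**Proposition 4.1.** *Let $X$ be strictly K-semistable. For every $\varepsilon\in(0,\frac12]$ there is $\psi\in\mathcal H$ with $F(\psi)\le m+\varepsilon$ and $\operatorname{osc}\psi\le C\log(1/\varepsilon)$.*

*Proof.* Embed the test configuration of (P6) in $\mathbb P^N\times\mathbb C$ so that $\mathcal O(1)|_{\mathcal X}\cong-rK_{\mathcal X/\mathbb C}$ equivariantly. Its fibres over $\tau\ne0$ are $X_\tau=\lambda(\tau)X$, for a diagonal one-parameter subgroup $\lambda$. Put $\theta=\Theta/r$.

The Fubini–Study metric on $\mathcal O(1)$ defines measures $\nu_\tau$ on the regular parts of the fibres. We scale them by a common constant so that $\nu_1$ has mass one. Changing the reference metric shifts $F$ by a constant and all potentials by a fixed function. So we may assume $\omega=\theta|_X$ and $\nu=\nu_1$.

As $\tau\to0$ we have $[X_\tau]\to[X_0]$ as currents. The measure $\nu_0$ is finite because $X_0$ is klt, and $\nu_\tau\to\nu_0$ weakly by [CL, Lemma 1].

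For a bounded $\theta$-psh function $v$ on $X_\tau$, let $E_\tau(v)$ be its energy relative to $\theta$, and put
$$F_\tau(v)=-E_\tau(v)-\log\int_{X_\tau}e^{-v}d\nu_\tau .$$
The Kähler–Einstein potential $u$ on $X_0$ minimizes $F_0$ [BBEGZ, Theorem 4.8]. Define
$$\rho_\tau([z])=\frac1r\log\frac{|\lambda(\tau)z|^2}{|z|^2},\qquad b(\tau)=E(\rho_\tau|_X).$$
Then $\lambda(\tau)^*\theta=\theta+dd^c\rho_\tau$ and $\lambda(\tau)^*\nu_\tau=e^{-\rho_\tau}\nu$. By the cocycle property of $E$,
$$E(\rho_\tau+\lambda(\tau)^*v)=b(\tau)+E_\tau(v),\qquad F(\rho_\tau+\lambda(\tau)^*v)=F_\tau(v)-b(\tau).\tag{4.1}$$

If $w$ is smooth and $\theta$-psh on an open set of $\mathbb P^N$, then
$$\tau\mapsto b(\tau)+E_\tau(w)\ \text{ is subharmonic}\tag{4.2}$$
on the set of $\tau\neq0$ for which $X_\tau$ lies in that open set. Indeed, its $dd^c$ is a positive multiple of the fibre integral of $(\theta+dd^cw)^{n+1}$, pulled back by $(x,\tau)\mapsto\lambda(\tau)x$.

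**Step 1: the slope of $b$.** The function $b$ is radial, so $s\mapsto b(e^{-s})$ is convex by (4.2). Its derivative is $V^{-1}\int_{X_\tau}\dot\rho\,\theta^n$, where $\tau=e^{-s}$ and $\dot\rho=\partial_s\rho_{e^{-s}}|_{s=0}$. This tends to $V^{-1}\int_{X_0}\dot\rho\,\theta^n$ as $s\to\infty$.

Since $\lambda$ preserves $X_0$, the computation in (4.1) also gives $F_0(\rho_\tau+\lambda(\tau)^*u)=F_0(u)-E_0(\rho_\tau)$. This is minimal at $\tau=1$, so $\int_{X_0}\dot\rho\,\theta^n=0$. Hence $b(e^{-s})$ is $o(s)$ and decreases to a limit $b_0\ge-\infty$.

**Step 2: $b_0$ is finite and $m\ge F_0(u)-b_0$.** This is the argument of [CL], with the constant tracked.

Let $\varphi\in\mathcal H$. By [B2, Proposition 2.7] there is a bounded $S^1$-invariant $\theta$-psh function $U$ on $\mathcal X\cap\{|\tau|<1\}$ such that $\rho_\tau+\lambda(\tau)^*(U|_{X_\tau})$, with $\tau=e^{-s}$, is a geodesic ray from $\varphi$. The quantity $F_\tau(U)$ is bounded. So along the ray $F$ is convex and $o(s)$, hence nonincreasing:
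$$F(\varphi)\ge F_\tau(U)-b(\tau).$$
In particular $b_0$ is finite. Since $F_0(U)\ge F_0(u)$, it remains to show that $\liminf_{\tau\to0}F_\tau(U)\ge F_0(U)$.

By [CGZ, Corollary 1.2] there are smooth $\theta$-psh functions $w_k$ on $\mathbb P^N$ that decrease to $U$ on $X_0$. By upper semicontinuity, $U\le w_k+o(1)$ on $X_\tau$ as $\tau\to0$. Thus $\limsup E_\tau(U)\le E_0(w_k)$. Letting $k\to\infty$ gives $\limsup E_\tau(U)\le E_0(U)$.

Near a regular point of $X_0$ choose product coordinates $(x,\tau)$. For fixed $x$, the function $U(x,\cdot)$ is bounded, and subharmonic up to a smooth term. Upper semicontinuity and the sub-mean inequality give $U(x,\eta e^{i\vartheta})\to U(x,0)$ in $L^1(d\vartheta)$ as $\eta\to0$. By dominated convergence, the circle averages of $\int\xi e^{-U}d\nu_\tau$ tend to $\int\xi e^{-U}d\nu_0$ for every cutoff $\xi$ supported in such a chart.

Weak convergence of $\nu_\tau$ shows that a small neighbourhood of $\operatorname{Sing}X_0$ has uniformly small mass for small $\tau$. Using $S^1$-invariance, we obtain $\int e^{-U}d\nu_\tau\to\int e^{-U}d\nu_0$. This completes Step 2.

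**Step 3: a rate for the measures.** By (P7), $u$ extends to a Hölder function $f$ on $\mathbb P^N$. We claim that for some $\beta>0$,
$$\int_{X_\tau}e^{-f}d\nu_\tau\ge\int_{X_0}e^{-u}d\nu_0-C|\tau|^\beta.\tag{4.3}$$

Take a log resolution of $(\mathcal X,X_0)$ that is an isomorphism over $\tau\neq0$. Let $Y_0$ be the strict transform of $X_0$. Since $X_0$ is reduced, each point of $Y_0$ is the centre of coordinates $(z_0,z)\in\mathbb C\times\mathbb C^n$ with $Y_0=\{z_0=0\}$ and $\tau=z_0z^l$, where $l\in\mathbb N^n$.

Parametrize the fibre by $z$. The pull-back of $\nu_\tau$ is Lebesgue measure times
$$g(\tau z^{-l},z)\prod_j|z_j|^{2(a_j-l_j)},$$
where $g>0$ is smooth and the $a_j$ are the discrepancies over $\mathcal X$. At $\tau=0$ the same formula gives the pull-back of $\nu_0$ to $Y_0$. As $\nu_0$ is finite, $a_j-l_j>-1$.

Choose finitely many smooth cutoffs $\xi\ge0$, each compactly supported in such a chart, whose sum is at most $1$ and equals $1$ on $Y_0$. Extended by zero, $\Gamma=\xi ge^{-f}$ is a bounded Hölder function on $\mathbb C^{n+1}$. So for all small $\beta$,
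$$|\Gamma(\tau z^{-l},z)-\Gamma(0,z)|\le C|\tau|^\beta|z^l|^{-\beta}.$$
For small $\beta$ the right side is integrable against $\prod|z_j|^{2(a_j-l_j)}$ on bounded sets. Summing over the cutoffs proves (4.3).

**Step 4: the construction.** By Łojasiewicz's inequality, $X_\tau$ lies within distance $C|\tau|^{\beta'}$ of $X_0$ for some $\beta'>0$. Apply Lemma 3.1 to $rf$. We get $\kappa\in(0,\beta]$ such that, for every small $\eta$, there is a smooth strictly $\theta$-psh function $w$ near $\bigcup_{|\tau|\le\eta}X_\tau$ with $|w-f|\le\eta^\kappa$.

The subharmonic function (4.2) tends to $b_0+E_0(w)$ as $\tau\to0$, so it extends subharmonically across $0$. By the maximum principle there is $\tau$ with $|\tau|=\eta$ and
$$b(\tau)+E_\tau(w)\ge b_0+E_0(w)\ge b_0+E_0(u)-\eta^\kappa .$$
Let $\psi=\rho_\tau+\lambda(\tau)^*w\in\mathcal H$. By (4.1), (4.3) and Step 2,
$$F(\psi)\le F_0(u)-b_0+C\eta^\kappa\le m+C\eta^\kappa .$$
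Also $\operatorname{osc}\psi\le C\log(1/\eta)$. Take $\eta=c\,\varepsilon^{1/\kappa}$. ∎

## 5. Comparing the flow with an almost-minimizer

Normalize the flow by $E(\varphi_t)=0$, so that $\varphi_0=0$. Write $\mathrm{MA}=\mathrm{MA}(\varphi_t)$ and $\mu=\mu_{\varphi_t}$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. Put
$$G(t)=M(\varphi_t)-F(\varphi_t),\qquad H(t)=\int h\,d\mu,\qquad\tilde h=h-H .$$
Then $\dot\varphi=-h-G$ and $M'=-\int|\nabla h|^2\,\mathrm{MA}$.

The next lemma collects standard consequences of Perelman's estimates; compare [PSSW, R2]. It holds on every Fano manifold.

**Lemma 5.1.**

(a) $G\asymp H\asymp\|h\|^2\asymp\|\tilde h\|^2$. *Moreover $H\le-CM'$ and $H\le C\|S-n\|_\infty^2$.*

(b) $H'=-\langle(L-1)\tilde h,\tilde h\rangle\le0$.

(c) $\|h_{t+1}\|_\infty\le C\sqrt{H(t)}$.

(d) $\operatorname{osc}\varphi_t\le C(1+J(\varphi_t))$.

*Proof.* Since $h$ is bounded, $\mu$ and $\mathrm{MA}$ are comparable. By (P4), both satisfy a uniform Poincaré inequality.

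(a) We have $G=\int(e^h-1-h)\,\mathrm{MA}$ and $H=\int(e^{-h}-1+h)\,d\mu$. Both are comparable to $\|h\|^2$. Also
$$H=\log\int e^{-\tilde h}d\mu\le C\|\tilde h\|^2\le C\|h\|^2 .$$
The last two claims follow from $\|\tilde h\|^2\le C\int|\nabla h|^2\,\mathrm{MA}=-C\int\tilde h\,\Delta h\,\mathrm{MA}$.

(b) The formula for $\mu_\varphi$ gives $\partial_t\mu=\tilde h\mu$, and hence $\partial_th=\Delta h+h-H$. Therefore $H'=\|\tilde h\|^2-\int|\nabla h|^2d\mu$, which is nonpositive by (P4).

(c) On $[t,t+1]$ the function $v=|h|+H(t)$ satisfies $(\partial_s-\Delta)v\le v$ weakly. Its $L^2$ norm is at most $C\sqrt{H(t)}$ by (a) and (b). The Sobolev constants and $\partial_s\log\mathrm{MA}=-\Delta h$ are bounded, so parabolic Moser iteration gives (c).

(d) Let $k$ be a median of $\sup\varphi_t-\varphi_t$ with respect to $\mathrm{MA}$. Markov's inequality and (P1) give $k\le2I(\varphi_t)+C$. The function $v=(\sup\varphi_t-\varphi_t-k)_+$ satisfies $\Delta v\ge-n$ weakly and vanishes on at least half of the mass. Hence
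$$\int v^2\,\mathrm{MA}\le C\int|\nabla v|^2\,\mathrm{MA}\le C\int v\,\mathrm{MA}.$$
So $v$ is bounded in $L^2$, and then in $L^\infty$ by Moser iteration. Thus $\operatorname{osc}\varphi_t\le k+C$. ∎

If $m>-\infty$, parts (a) and (b) give
$$\int_0^\infty G\,dt\le C,\qquad H(t)\le\frac2t\int_{t/2}^tH\,ds\le\frac Ct\bigl(M(\varphi_{t/2})-m\bigr).\tag{5.1}$$

The Kähler–Ricci flow is not the gradient flow of $F$ for Mabuchi's metric. The next proof shows that it still satisfies the evolution variational inequality of a convex gradient flow, up to an error controlled by the integrable gap $G$.

**Proposition 5.2.** *Assume $m>-\infty$. Let $\varepsilon>0$ and $R\ge1$, and let $\psi\in\mathcal H$ satisfy $F(\psi)\le m+\varepsilon$ and $\operatorname{osc}\psi\le R$. Then, with $C$ independent of $\psi,\varepsilon,R$,*
$$\max_{t\le1/\varepsilon}\operatorname{osc}\varphi_t\le CR,\qquad\int_0^{1/\varepsilon}\bigl(M(\varphi_t)-m\bigr)dt\le CR^2 .$$

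*Proof.* Normalize $E(\psi)=0$, so that $\|\psi\|_\infty\le R$. Let $x(t)=d(\varphi_t,\psi)$, so that $x(0)\le R$. Let $v$ be the initial velocity of the geodesic from $\varphi_t$ to $\psi$. By (P2), $\int v\,\mathrm{MA}=0$, and convexity gives $\int ve^h\,\mathrm{MA}\le F(\psi)-F(\varphi_t)$. Therefore
$$\begin{aligned}\tfrac12(x^2)'=\int vh\,\mathrm{MA}&=\int ve^h\,\mathrm{MA}-\int v\,(e^h-1-h)\,\mathrm{MA}\\&\le F(\psi)-F(\varphi_t)+G\sup(\varphi_t-\psi).\end{aligned}$$
Here we used $e^h-1-h\ge0$ and the lower bound for $v$.

By (P1) and (P2),
$$J(\varphi_t)=\int\varphi_t\,\mathrm{MA}(0)\le C(x+R),\qquad\sup(\varphi_t-\psi)\le C(x+R).$$
Let $\bar x=\max_{[0,1/\varepsilon]}x$. Integrating and using (5.1), we get for $t\le1/\varepsilon$
$$\tfrac12x(t)^2+\int_0^t\bigl(F(\varphi_s)-m\bigr)ds\le\tfrac12R^2+1+C(\bar x+R).$$
It follows that $\bar x\le CR$, and then that the integral is at most $CR^2$. Lemma 5.1(d) gives the first claim. The identity $M=F+G$ and (5.1) give the second. ∎

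## 6. The flow escapes at least logarithmically

Put $Q(t)=\max_{s\le t}\operatorname{osc}\varphi_s$. Since $E(\varphi_s)=0$, we have $|\varphi_s|\le Q(t)$ for $s\le t$.

**Proposition 6.1.** *If $X$ is strictly K-semistable, then $Q(t)\ge c\log t-C$ for all $t>0$.*

The use of a spectral gap together with the vanishing Futaki invariant comes from [PS, PSSW]. Here the gap is allowed to degenerate, and we track how it does so.

*Proof.* **Step 1: comparison of metrics.** We claim that
$$e^{-C(1+Q(t))}\omega\le\omega_t\le e^{C(1+Q(t))}\omega.\tag{6.1}$$
Since $\mathrm{MA}=e^{-h}\mu$, we have $|\log(\omega_s^n/\omega^n)|\le Q(t)+C$ for $s\le t$.

The parabolic Aubin–Yau inequality is $(\partial_s-\Delta)\log\operatorname{tr}_\omega\omega_s\le C_0\operatorname{tr}_{\omega_s}\omega+1$. Since $\dot\varphi$ is bounded, it gives
$$(\partial_s-\Delta)\bigl(\log\operatorname{tr}_\omega\omega_s-(C_0+1)\varphi_s\bigr)\le C-\operatorname{tr}_{\omega_s}\omega .$$
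At a maximum point on $X\times[0,t]$ with $s>0$ we get $\operatorname{tr}_{\omega_s}\omega\le C$. At that point
$$\operatorname{tr}_\omega\omega_s\le\frac{\omega_s^n}{\omega^n}(\operatorname{tr}_{\omega_s}\omega)^{n-1}\le Ce^{Q(t)}.$$
This gives the upper bound in (6.1). The lower bound follows from the volume estimate.

**Step 2: the spectral gap.** Let $Lf=\sigma f$ with $f\neq0$ and $\sigma>1$, and put $W=\nabla^{1,0}f$. By (P4), $W$ is orthogonal to all holomorphic vector fields, and $(\sigma-1)\|W\|^2=\|\bar\partial W\|^2$.

For the fixed metric $\omega$ we have $\min_Z\|W-Z\|_\omega\le C\|\bar\partial W\|_\omega$, where $Z$ ranges over holomorphic vector fields. Comparing norms by (6.1), we find a constant $a>0$ with
$$\sigma-1\ge c\,e^{-aQ(t)}.$$

**Step 3: decay of $H$.** Let $P$ be the orthogonal projection onto $\ker(L-1)$. If $Lf=f$, then $\int f\,d\mu=0$. By (P4),
$$\int fe^{-h}d\mu=\int Lf\;\mathrm{MA}=-\int(\nabla^{1,0}f)h\;\mathrm{MA}=0 .$$
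So $P1=Pe^{-h}=0$, and
$$\|P\tilde h\|=\|P(e^{-h}-1+h)\|\le C\|h\|_\infty\|\tilde h\| .$$
By (5.1) and Lemma 5.1(c), $\|h\|_\infty\to0$. Put $y=\sqrt H$, which is positive because no $\omega_t$ is Kähler–Einstein. Step 2 and Lemma 5.1(a),(b) now give, for large $t$,
$$y'\le-c\,e^{-aQ}y.\tag{6.2}$$

**Step 4: conclusion.** If $Q$ were bounded, then (6.1) and the standard higher-order estimates would bound $\varphi_t$ in $C^\infty$. Any limit point would be Kähler–Einstein, since $h\to0$. Hence $Q\to\infty$.

The function $Q$ is nondecreasing and Lipschitz. By Lemma 5.1(c), $Q'(s+1)\le\operatorname{osc}h_{s+1}\le Cy(s)$ almost everywhere. Using (6.2) and (5.1), for large $t$,
$$e^{-aQ(t+1)}=\int_t^\infty aQ'(s+1)e^{-aQ(s+1)}ds\le C\int_t^\infty y\,e^{-aQ}ds\le Cy(t)\le Ct^{-1/2}.$$
Take logarithms, and enlarge $C$ to cover bounded $t$. ∎

## 7. Proofs of the theorems

Let $X$ be strictly K-semistable. For $\psi\in\mathcal H$, apply Proposition 5.2 with $\varepsilon=F(\psi)-m>0$ and $R=1+\operatorname{osc}\psi$. Comparing with Proposition 6.1 at time $1/\varepsilon$ gives
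$$F(\psi)-m\ge e^{-C(1+\operatorname{osc}\psi)}.\tag{7.1}$$

To pass from $F$ to $M$ we use the inverse Ricci operator, as in [R1, B1]. Suppose $F(\psi)\le m+\varepsilon$ with $0<\varepsilon\le\frac12$. By Yau's theorem there is $\psi'\in\mathcal H$ with $\mathrm{MA}(\psi')=\mu_\psi$. The definitions give
$$F(\psi)-M(\psi')=E(\psi')-E(\psi)+\int(\psi-\psi')\,\mathrm{MA}(\psi').$$
The right side is the $J$-functional of $\psi$ with base point $\psi'$, so it is at least $I(\psi,\psi')/(n+1)$. The left side is at most $\varepsilon$. By (P1),
$$M(\psi')\le m+\varepsilon,\qquad J(\psi')\le C(1+J(\psi)).\tag{7.2}$$

By the minimizing property in (P5),
$$M(\chi_\varepsilon)-m+\varepsilon(I-J)(\chi_\varepsilon)\le M(\psi')-m+\varepsilon(I-J)(\psi')\le C\varepsilon(1+J(\psi)).$$
Both $M(\chi_\varepsilon)-m$ and $(I-J)(\chi_\varepsilon)$ are nonnegative. With (P5) this gives
$$M(\chi_\varepsilon)-m\le C\varepsilon(1+J(\psi)),\qquad\operatorname{osc}\chi_\varepsilon\le C(1+J(\psi)).\tag{7.3}$$

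**Proof of Theorem A.** Proposition 4.1 and (7.2) give potentials with $M\le m+\varepsilon$ and $J\le C\log(1/\varepsilon)$. This is the upper bound.

For the lower bound, let $\psi\in\mathcal H$, $\varepsilon=F(\psi)-m$ and $R=1+J(\psi)$. We may assume $\varepsilon\le\frac12$. Applying (7.1) to $\chi_\varepsilon$ and using (7.3) gives $C\varepsilon R\ge e^{-CR}$. Hence $\varepsilon\ge e^{-C'R}$. ∎

**Proof of Theorem B.** Apply Propositions 4.1 and 5.2 with $\varepsilon=1/t$. Since $M$ decreases along the flow,
$$\operatorname{osc}\varphi_t\le C\log t,\qquad t\,(M(\varphi_t)-m)\le C(\log t)^2 .$$
By (5.1), $G\asymp H\le C(\log t)^2/t^2$. This proves part 1. Part 2 follows from Lemma 5.1(c) and (P3). Theorem A gives
$$e^{-C(1+J(\varphi_t))}\le C(\log t)^2/t,$$
which completes part 3.

For optimality, part 3 and Lemma 5.1(c) give, for large $T$,
$$c\log T\le\operatorname{osc}\varphi_T\le C+C\int_0^T\sqrt H\,dt .$$
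So $t^2H$ does not tend to zero. By Lemma 5.1(a), neither does $t^2G$. By (5.1), neither does $t(M-m)$.

The same inequality and Lemma 5.1(a) give $\int_0^\infty\|S-n\|_\infty\,dt=\infty$. As $S$ is bounded, the integral also diverges for every $p<1$. It converges for $p>1$ by part 2. ∎

**Proof of Theorem C.** The upper bounds are (7.3) for the potential of Proposition 4.1. Theorem A then gives $e^{-C(1+J(\chi_\varepsilon))}\le C\varepsilon\log(1/\varepsilon)$, which is the lower bound. ∎

**Proof of Corollary D.** If $X$ is Kähler–Einstein, apply Proposition 5.2 to a Kähler–Einstein potential and let $\varepsilon\to0$. The strictly K-semistable case is Theorem B.

Let $X$ be K-unstable. Then $\|S-n\|_{L^2}$ has a positive lower bound on $\mathcal H$, by Donaldson's inequality (see [CL]). So by Lemma 5.1(b),(c) and (P3), $H\ge c$ for all $t$. Lemma 5.1(a) gives $M(\varphi_t)\le C-ct$. Since $M\ge-(I-J)\ge-n\operatorname{osc}\varphi_t$, the oscillation grows at least linearly. It grows at most linearly because $\dot\varphi$ is bounded. ∎

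## Appendix. Proof of (P7)

This is a variant of the argument of [GKSS], which combines Bergman approximation with Skoda division.

Let $\Lambda=-r'K_{X_0}$ with $r'$ sufficiently divisible. Equip $H^0(X_0,k\Lambda)$ with the $L^2$ norm of the Kähler–Einstein metric and its volume measure $\mu$. For an orthonormal basis $(s_i)$, put $B_k=\sum|s_i|^2$, and let $\Omega_k$ be the pull-back of $\Theta$ by $[s_i]$.

The metrics $\omega_{\chi_{\varepsilon_j}}$ have fixed volume and Ricci curvature at least $\frac12$, so their Sobolev constants are bounded. By K. Zhang's partial $C^0$ estimate [KZ], their Bergman densities for $-kr'K_X$ are comparable to $k^n$, uniformly in $j$ and $k\ge1$. For fixed $k$, orthonormal bases converge under polarized Gromov–Hausdorff convergence [DoS, DaS]. Hence
$$B_k\asymp k^n\quad\text{on }X_0,\text{ uniformly in }k\ge1 .$$

Let $l\ge(n+2)k$ and $\sigma\in H^0(l\Lambda)$. View $\sigma$ as an $(n,0)$-form with values in $l\Lambda-K_{X_0}$. The bundle $(l-(n+2)k)\Lambda-K_{X_0}$ carries the positively curved metric induced by the Kähler–Einstein metric. Skoda's division theorem [Sk], applied on an affine open subset of the regular locus, gives $\sigma=\sum\sigma_is_i$ with
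$$\int\sum|\sigma_i|^2B_k^{-(n+1)}d\mu\le(n+1)\int|\sigma|^2B_k^{-(n+2)}d\mu .$$
By the $L^2$ bound and normality, the $\sigma_i$ extend to sections of $(l-k)\Lambda$. They satisfy $\sum\|\sigma_i\|^2\le Ck^{-n}\|\sigma\|^2$.

For a tangent vector $\xi$ at a regular point $x$,
$$B_l\,|\xi|^2_{\Omega_l}=\sup\{|d\sigma(\xi)|^2:\ \|\sigma\|=1,\ \sigma(x)=0\}.$$
Choose $(s_i)$ so that only $s_0$ is nonzero at $x$. If $\sigma(x)=0$, then $\sigma_0(x)=0$, and at $x$ we have $d\sigma=s_0\,d\sigma_0+\sum_{i\ge1}\sigma_i\,ds_i$. Cauchy–Schwarz gives
$$B_l\Omega_l\le Ck^{-n}B_kB_{l-k}(\Omega_{l-k}+\Omega_k),\qquad\text{so}\qquad\Omega_l\le C(\Omega_{l-k}+\Omega_k).$$
Take $k=\lfloor l/(n+2)\rfloor$. Then $k$ and $l-k$ are both at most $(1-\frac1{2n+4})\,l$. Each individual $\Omega_k$ is bounded by a multiple of $\theta$. By induction, $\Omega_l\le Cl^A\theta$ for some $A$.

The functions $u_l=u+(lr')^{-1}\log(B_l/l^n)$ satisfy $|u_l-u|\le C/l$ and $\theta+dd^cu_l=\Omega_l/(lr')$. Let $\pi:Y\to X_0$ be a projective resolution. The functions $u_l\circ\pi$ are smooth and uniformly bounded, with Laplacian $O(l^A)$. So their gradients are $O(l^A)$, and
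$$|u(\pi x)-u(\pi y)|\le C/l+Cl^A\operatorname{dist}(x,y).$$
Optimizing in $l$ shows that $u\circ\pi$ is Hölder.

By Łojasiewicz's inequality, every pair $(x,y)\in Y\times Y$ lies within $C\operatorname{dist}(\pi x,\pi y)^\beta$ of a pair $(x',y')$ with $\pi x'=\pi y'$. Hence $u$ is Hölder for the distance of $\mathbb P^N$. ∎
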